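# Kaplansky's test problems over an arbitrary ring: a short proof without the black box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh, Golshani and Shelah proved in ZFC that over every ring that is not pure semisimple there are modules whose finite direct powers are periodic with any prescribed period. We give a short proof. The module is defined by one formula, and one diagonal argument controls its endomorphisms. The proof gives modules of every cardinality greater than $|R|^{\aleph_0}$.

## 1. Introduction

Rings are associative with 1, modules are left modules, and an unadorned $\otimes$ is taken over $\mathbb Z$. We work in ZFC.

**Theorem A.** *For every ring $R$, exactly one of the following holds.*

(a) *Every $R$-module is a direct sum of countably generated indecomposable modules, and this decomposition is unique up to isomorphism.*

(b) *For every cardinal $\kappa>|R|^{\aleph_0}$ and all integers $\ell,m\ge1$, there is an $R$-module $M$ of cardinality $\kappa$ such that, for all $a,b\geq 1$,*
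$$M^a\cong M^b\iff a=b,\ \text{ or }\ a,b\ge \ell\text{ and }a\equiv b \pmod m. \tag{1}$$

Case (b) gives negative answers to Kaplansky's first two test problems [K]. For $(\ell,m)=(1,2)$, the modules $M$ and $M^2$ are not isomorphic, but each is isomorphic to a summand of the other and their squares are isomorphic. Cancellation also fails: for $(\ell,m)=(2,1)$ we have $M\oplus M\cong M\oplus M^2$ and $M\not\cong M^2$.

### Previous work

Corner [C1] constructed abelian groups satisfying (1) with $\ell=1$, by realizing suitable rings as endomorphism rings. Eklof and Shelah [ES] obtained $\aleph_1$-separable examples. Shelah [S2] treated the test problems over general rings using the diamond principle.

The ZFC result for arbitrary rings is due to Asgharzadeh, Golshani and Shelah [AGS, Theorem 0.1 and its corollary], for cardinals $\kappa=(\mu^{\aleph_0})^+>|R|$. Theirs is the only earlier proof I know. It builds the module by transfinite recursion along Shelah's black box, while keeping a family of types omitted. It then analyses the endomorphisms using infinitary formulas and several auxiliary rings.

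Theorem A contains their theorem. If $\kappa=(\mu^{\aleph_0})^+>|R|$, then $|R|^{\aleph_0}\le\mu^{\aleph_0}<\kappa$, and (1) gives
$$M^\ell\cong M^n\iff n\in\{mk+\ell:k<\omega\}.$$
In [AGS, Theorem 0.1] the left side is printed as $M\cong M^n$. The two statements agree for $\ell=1$. For $\ell>1$ the exponent $\ell$ must be inserted, since $M\cong M^1$ always holds. The three consequences listed above include the other two theorems stated in the introduction of [AGS].

### What is new

The main contribution is the proof in Sections 3 and 4. It uses no black box, no recursive construction of modules, no omitting of types and no infinitary logic. We write down a submodule $M$ of a direct power $X^\lambda$ and show that any finitely many endomorphisms of $M$ are simultaneously triangular at *one* coordinate, on *one* layer of a chain of definable subgroups. Their diagonal entries at that coordinate already give the required obstruction. The extension to all $\kappa>|R|^{\aleph_0}$ is a by-product.

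The strategy of starting from a descending chain of definable subgroups and transferring equations to an algebra $K\otimes S$ comes from [S2, AGS]. The construction combines four older ideas:

- disjoint stationary sets as markers [S1];
- distinguished submodules [C2];
- the Engelking–Karłowicz theorem [EK];
- Chase's diagonal argument for products [Ch].

Three standard results are quoted: the structure theorem for pure semisimple rings (also the starting point of [AGS]), the splitting of stationary sets, and Bergman's diamond lemma. We also use a classical theorem of Leavitt, which is proved in Section 5 for completeness.

## 2. Reduction to a transfer theorem

A *pp formula* $\varphi(v)$ says that there exist $w_1,\dots,w_k$ such that $(v,w_1,\dots,w_k)$ solves a given finite system of homogeneous $R$-linear equations. It defines a subgroup $\varphi(Y)$ of each module $Y$. Homomorphisms preserve these subgroups, and $\varphi$ commutes with direct sums and direct products. In particular, $\varphi(U)=U\cap\varphi(Y)$ when $U$ is a direct summand of $Y$.

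**Fact** (see [P, §§4.4–4.5]). *If every $R$-module satisfies the descending chain condition on pp-definable subgroups, then* (a) *holds.*

These are the left pure semisimple rings. Their modules are direct sums of finitely presented modules with local endomorphism rings, and uniqueness is Azumaya's theorem.

For a ring $T$, the relation $T^a\cong T^b$ means that there are mutually inverse $a\times b$ and $b\times a$ matrices over $T$. It is preserved by ring homomorphisms.

**Theorem B.** *Suppose that some $R$-module has an infinite strictly descending chain of pp-definable subgroups. Let $S\neq0$ be a countable ring whose additive group is free, and let $\kappa>|R|^{\aleph_0}$. There is an $(R,S)$-bimodule $M$ of cardinality $\kappa$ such that, whenever $M^a\cong M^b$ as $R$-modules, we have $(K\otimes S)^a\cong(K\otimes S)^b$ for some field $K$.*

**Theorem C** (Leavitt [L]; see also Cohn [Co]). *Let $\ell,m\geq1$ and $r=\ell+m$. Let $S$ be the ring generated by the entries of an $\ell\times r$ matrix $x$ and an $r\times\ell$ matrix $y$, subject to $xy=I_\ell$ and $yx=I_r$. Then the additive group of $S$ is free and nonzero. If $K$ is a field and $(K\otimes S)^a\cong(K\otimes S)^b$ with $a<b$, then $m\mid b-a$ and $a\ge\ell$.*

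**Proof of Theorem A.** Suppose (a) fails. By the Fact, Theorem B applies to the ring $S$ of Theorem C. Let $M$ be the resulting bimodule. Right multiplication by $x$ is an $R$-isomorphism $M^\ell\to M^{\ell+m}$, which gives "$\Leftarrow$" in (1). Theorems B and C together give "$\Rightarrow$".

If (a) holds and $M\cong M^3$, then each indecomposable occurs in $M$ with zero or infinite multiplicity. Hence $M\cong M^2$, and (b) fails. ∎

## 3. The module

Assume the hypotheses of Theorem B. Put
$$\theta=|R|^{\aleph_0},\qquad \lambda=\theta^+,\qquad E=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}.$$
Since $R\ne0$, we have $\theta^{\aleph_0}=\theta\ge2^{\aleph_0}$. We first treat $\kappa=\lambda$.

Choose a module $N$ and pp formulas with $\varphi_0(N)\supsetneq\varphi_1(N)\supsetneq\cdots$. Taking conjunctions, we may assume that $\varphi_n(Y)\supseteq\varphi_{n+1}(Y)$ for every module $Y$. For each $n$, choose an element of $\varphi_n(N)\setminus\varphi_{n+1}(N)$, together with witnesses to its membership in $\varphi_n(N)$. These elements generate a countably generated submodule $N_0$ in which the chain is still strict. Replace $N$ by $N_0\oplus N_0$.

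Let $X$ be the $(R,S)$-bimodule $N\otimes S$, and let $\mathcal U$ be the set of its bimodule direct summands, including $0$ and $X$. As $X$ is countably generated over $R$, both $X$ and $\operatorname{End}_R(X)$ have cardinality at most $\theta$. Hence $|\mathcal U|\le\theta$.

A *condition* is a function from a nonempty finite subset of $\lambda$ to $\mathcal U$. A set of conditions is *unbounded* if, for each $\gamma<\lambda$, it has a member whose domain lies entirely above $\gamma$.

**Lemma 1.** *There are functions $p_\delta:\lambda\to\mathcal U$, for $\delta\in E$, with the following property. Given unbounded sets of conditions $Q_0,Q_1,\dots$, there are $\delta\in E$ and $q_n\in Q_n$ such that $p_\delta$ extends every $q_n$ and*
$$\operatorname{dom}q_0<\operatorname{dom}q_1<\cdots,\qquad \sup\bigcup_n\operatorname{dom}q_n=\delta.$$

*Proof.* There is a family $\mathcal P$ of at most $\theta$ functions $\lambda\to\mathcal U$ such that every countable partial function from $\lambda$ to $\mathcal U$ extends to a member of $\mathcal P$ [EK]. To see this, fix distinct sets $A_\alpha\subseteq\theta$ for $\alpha<\lambda$. For each countable $D\subseteq\theta$ and each function $h$ from a countable family of subsets of $D$ to $\mathcal U$, put into $\mathcal P$ the function $\alpha\mapsto h(A_\alpha\cap D)$, with value $0$ where this is undefined. There are at most $\theta^{\aleph_0}=\theta$ pairs $(D,h)$. The family works because any countably many $A_\alpha$ have distinct intersections with some countable $D$.

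The stationary set $E$ can be split into $\theta$ disjoint stationary sets [J, Chapter 8]. So we can choose $p_\delta\in\mathcal P$ in such a way that each $p\in\mathcal P$ equals $p_\delta$ for stationarily many $\delta$.

Let the $Q_n$ be given. For each $\gamma<\lambda$, choose one member of each $Q_n$, with pairwise disjoint domains above $\gamma$, and extend their union to a member of $\mathcal P$. Since $|\mathcal P|<\lambda$, a single $p\in\mathcal P$ serves for unboundedly many $\gamma$. Thus every set $Q_n'=\{q\in Q_n:q\subseteq p\}$ is unbounded.

For club many $\delta<\lambda$, it follows that for all $n$ and all $\gamma<\delta$, some member of $Q'_n$ has domain inside $(\gamma,\delta)$. Take such a $\delta\in E$ with $p_\delta=p$. Now choose the $q_n\in Q_n'$ successively, with increasing domains cofinal in $\delta$. ∎

Fix these functions $p_\delta$. A *ladder* is a set $L\subseteq\lambda$ of order type $\omega$ whose members are limit ordinals. Inside $X^\lambda$, define
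$$P_L=\prod_{\alpha\in L}p_{\sup L}(\alpha),\qquad\qquad M=X^{(\lambda)}+\sum_{L\text{ a ladder}}P_L. \tag{2}$$
Here elements of $P_L$ vanish off $L$, and $X^{(\lambda)}$ is the direct sum. Clearly $M$ is a sub-bimodule of $X^\lambda$.

Let $M_\gamma$ consist of the elements of $M$ with support contained in $\gamma$. All supports are countable, so $|M_\gamma|\le\theta$ for $\gamma<\lambda$, and $M=\bigcup_{\gamma<\lambda}M_\gamma$. Since $M\supseteq X^{(\lambda)}$, we have $|M|=\lambda$.

For $z\in X^\lambda$ and $\Delta\subseteq\lambda$, let $z|\Delta$ agree with $z$ on $\Delta$ and vanish elsewhere.

**Lemma 2.** *Let $z\in M$.*

1. *For each $\delta\in E$, we have $z(\beta)\in p_\delta(\beta)$ for all sufficiently large $\beta<\delta$.*
2. *For each $\Delta\subseteq\lambda$, we have $z|\Delta\in M$. If $z(\beta)\in\varphi_n(X)$ for all $\beta\in\Delta$, then $z|\Delta\in\varphi_n(M)$.*

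*Proof.* The first assertion holds for each term of the sum in (2), because a ladder whose supremum is not $\delta$ meets $\delta$ in a bounded subset of $\delta$.

For the second, note that the union of two ladders with the same supremum is a ladder. So $z\in X^{(\lambda)}+P_{L_1}+\dots+P_{L_k}$ for ladders $L_i$ with distinct suprema. These have pairwise finite intersections. Hence, for a large enough finite set $F$, the sets $L_i\setminus F$ are pairwise disjoint and
$$z\in Y:=X^F\oplus P_{L_1\setminus F}\oplus\dots\oplus P_{L_k\setminus F}\subseteq M.$$
This $Y$ has the form $\prod_{\beta<\lambda}Y_\beta$ with all $Y_\beta\in\mathcal U$. Therefore $z|\Delta\in Y$, and
$$\prod_\beta\bigl(Y_\beta\cap\varphi_n(X)\bigr)=\varphi_n(Y)\subseteq\varphi_n(M).\qquad∎$$

## 4. Its endomorphisms

Let $\iota_\alpha:X\to M$ be the inclusion of coordinate $\alpha$. For $f\in\operatorname{End}_R(M)$, define $f_{\beta\alpha}\in\operatorname{End}_R(X)$ by $f_{\beta\alpha}(u)=f(\iota_\alpha u)(\beta)$.

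**Lemma 3.** *For every finite set $\mathcal F\subseteq\operatorname{End}_R(M)$ there are $n<\omega$ and $\alpha<\lambda$ such that each $f\in\mathcal F$ satisfies:*

(i) $f(M_\alpha)\subseteq M_\alpha$;

(ii) $f_{\beta\alpha}(\varphi_n(X))\subseteq\varphi_{n+1}(X)$ *for all* $\beta>\alpha$;

(iii) $f_{\alpha\alpha}(\varphi_n(U))\subseteq U+\varphi_{n+1}(X)$ *for all* $U\in\mathcal U$.

*Proof.* Let $\Omega$ be the set of limit ordinals $\alpha<\lambda$ for which (i) holds for all $f\in\mathcal F$. This set is unbounded. Indeed, since $|M_\gamma|\le\theta$, for each $\gamma<\lambda$ there is $\gamma'\in(\gamma,\lambda)$ with $f(M_\gamma)\subseteq M_{\gamma'}$ for all $f\in\mathcal F$. Iterate this $\omega_1$ times. The supremum lies in $\Omega$, because $\omega_1<\lambda$ and supports are countable.

Suppose the lemma fails. Let $Q_n$ consist of the conditions $q$ with domain $\{\alpha,\beta\}$, where $\alpha\in\Omega$ and $\alpha\le\beta$, such that
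$$f_{\beta\alpha}\bigl(\varphi_n(q(\alpha))\bigr)\not\subseteq q(\beta)+\varphi_{n+1}(X)\quad\text{for some }f\in\mathcal F.$$
For every $n$ and every $\alpha\in\Omega$, either (ii) or (iii) fails for some $f\in\mathcal F$. A failure of (ii) gives a member of $Q_n$ with $q(\alpha)=X$ and $q(\beta)=0$. A failure of (iii) gives one with $\beta=\alpha$ and $q(\alpha)=U$. So each $Q_n$ is unbounded.

Lemma 1 now gives $\delta\in E$, ordinals $\alpha_0\le\beta_0<\alpha_1\le\beta_1<\cdots$ cofinal in $\delta$ with $\alpha_n\in\Omega$, and elements $u_n\in\varphi_n(p_\delta(\alpha_n))$, such that for each $n$ some $f\in\mathcal F$ satisfies
$$f_{\beta_n\alpha_n}(u_n)\notin p_\delta(\beta_n)+\varphi_{n+1}(X). \tag{3}$$
Fix one $f\in\mathcal F$ that satisfies (3) for infinitely many $n$.

Let $z$ have value $u_n$ at $\alpha_n$ for each $n$, and value $0$ elsewhere. The $\alpha_n$ form a ladder with supremum $\delta$, so $z\in M$. For each $n$, write
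$$z=z|[0,\alpha_n)+\iota_{\alpha_n}u_n+z|(\alpha_n,\lambda).$$
By (i), the image of the first term under $f$ vanishes at $\beta_n$. By Lemma 2(2), the last term lies in $\varphi_{n+1}(M)$. Hence
$$f(z)(\beta_n)\equiv f_{\beta_n\alpha_n}(u_n)\pmod{\varphi_{n+1}(X)}.$$
By (3), $f(z)(\beta_n)\notin p_\delta(\beta_n)$ for infinitely many $n$. This contradicts Lemma 2(1). ∎

**Proof of Theorem B.** Suppose $M^a\cong M^b$. Write an isomorphism and its inverse as matrices over $\operatorname{End}_R(M)$, and let $\mathcal F$ be the set of their entries. Take $n$ and $\alpha$ from Lemma 3.

Let $G$ be the additive functor $Y\mapsto\varphi_n(Y)/\varphi_{n+1}(Y)$, and put $H=G(N)\ne0$. Since $G$ commutes with direct sums and $S$ is additively free, $G(X)=H\otimes S$. For $f\in\operatorname{End}_R(M)$, put
$$\bar f=G(f_{\alpha\alpha})\in\operatorname{End}_{\mathbb Z}(H\otimes S).$$
The map $f\mapsto\bar f$ is additive and preserves $1$.

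*Step 1: $\overline{gf}=\bar g\bar f$ for $f,g\in\mathcal F$.*

Let $u\in\varphi_n(X)$. Split $f(\iota_\alpha u)$ into its parts below, at and above $\alpha$. By (ii) and Lemma 2(2),
$$f(\iota_\alpha u)\in M_\alpha+\iota_\alpha f_{\alpha\alpha}(u)+\varphi_{n+1}(M).$$
Apply $g$ and take coordinate $\alpha$. By (i), this gives $(gf)_{\alpha\alpha}(u)\equiv g_{\alpha\alpha}f_{\alpha\alpha}(u)$ modulo $\varphi_{n+1}(X)$, as required.

Consequently our two matrices remain mutually inverse when each entry $f$ is replaced by $\bar f$.

*Step 2: for $f\in\mathcal F$, the map $\bar f$ commutes with $G(e)$ for every bimodule endomorphism $e$ of $X$.*

If $e$ is idempotent, then (iii), applied to $eX$ and $(1-e)X$, gives
$$G\bigl((1-e)f_{\alpha\alpha}e\bigr)=0=G\bigl(ef_{\alpha\alpha}(1-e)\bigr).$$
Subtracting shows that $\bar f$ commutes with $G(e)$.

Since $N=N_0\oplus N_0$, the bimodule endomorphisms of $X$ form a $2\times2$ matrix ring. Such a ring is generated by its idempotents: for a coefficient $t$ and matrix units with $i\ne j$, we have $te_{ij}=(e_{ii}+te_{ij})-e_{ii}$ and $te_{ii}=(te_{ij})e_{ji}$. The claim follows.

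*Step 3: passing to a field.*

Let $\Lambda$ be the image of $\operatorname{End}_R(N)$ in $\operatorname{End}_{\mathbb Z}(H)$, and let $C$ be the centre of $\Lambda$. For $c\in\operatorname{End}_R(N)$ and $s\in S$, the map $v\otimes t\mapsto c(v)\otimes st$ is a bimodule endomorphism of $X$. By Step 2, for each $f\in\mathcal F$ the map $\bar f$ is therefore an endomorphism of the left $\Lambda\otimes S$-module $H\otimes S$.

Fix a $\mathbb Z$-basis $(s_i)$ of $S$. Write $f_{\alpha\alpha}(v\otimes1)=\sum_i c_i(v)\otimes s_i$, where $c_i\in\operatorname{End}_R(N)$ and the sum is finite for each $v$. Then
$$\bar f(h\otimes1)=\sum_iG(c_i)h\otimes s_i\qquad(h\in H).$$
Since $\bar f$ is $\Lambda$-linear, comparing coefficients shows that every $G(c_i)$ lies in $C$.

Fix $0\ne h\in H$, and let $C_0=C/\operatorname{Ann}_C(h)$, a nonzero commutative ring. The subgroup $Ch\otimes S$ of $H\otimes S$ is a free $C_0\otimes S$-module on the generator $h\otimes1$. It contains $\bar f(h\otimes 1)$, so each $\bar f$ with $f\in\mathcal F$ restricts to an endomorphism of this module. By Step 1,
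$$(C_0\otimes S)^a\cong(C_0\otimes S)^b.$$
Take $K$ to be the quotient of $C_0$ by a maximal ideal. This proves the theorem for $\kappa=\lambda$.

*Step 4: larger cardinals.*

For $\kappa>\lambda$, use the bimodule $M'=M\oplus X^{(\kappa)}$, which has cardinality $\kappa$. Suppose $(M')^a\cong(M')^b$. Closing off in $\omega$ steps gives a set $J\subseteq\kappa$ of size $\lambda$ such that $M''=M\oplus X^{(J)}$ is invariant under all entries of the isomorphism and its inverse. Thus $(M'')^a\cong(M'')^b$.

No ladder contains a successor ordinal, so the successor coordinates split off a copy of $X^{(\lambda)}$ from $M$. Hence $M''\cong M$. So $M^a\cong M^b$, and the case already proved applies. ∎

## 5. Proof of Leavitt's theorem

This section concerns only the ring $S$ of Theorem C and is independent of Sections 3 and 4. Part 5.2 is an index count in the spirit of the last section of [AGS]. Part 5.3 is a form of Cohn's weak algorithm [Co] and is needed only when $\ell>1$. Write $S_K=K\otimes S$.

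### 5.1. A basis

Read the defining relations as rewriting rules:
$$x_{ir}y_{ri'}\to\delta_{ii'}-\sum_{k<r}x_{ik}y_{ki'},\qquad y_{j\ell}x_{\ell j'}\to\delta_{jj'}-\sum_{h<\ell}y_{jh}x_{hj'}.$$
Each rule replaces a word by words with a smaller sum of subscripts. In this situation the diamond lemma [B, Theorem 1.2] says that the irreducible words form a $\mathbb Z$-basis of $S$, provided that the two reductions of each overlap lead to a common result.

The only overlaps are $x_{ir}y_{r\ell}x_{\ell j}$ and the symmetric $y_{j\ell}x_{\ell r}y_{ri}$. Both reductions of the first lead to
$$(\delta_{i\ell}+\delta_{jr}-1)x_{ij}+\sum_{k<r,\ h<\ell}x_{ik}y_{kh}x_{hj},$$
and the second is resolved by symmetry. So the irreducible words, including the empty word, form a $\mathbb Z$-basis of $S$ and a $K$-basis of $S_K$.

### 5.2. If $S_K^a\cong S_K^b$, then $m\mid b-a$

Let $V=K\langle z_0,\dots,z_m\rangle$ be the free algebra. Let $\mathcal B$ be the algebra of linear operators on $V$ that commute, modulo operators of finite rank, with right multiplication by each $z_i$. Let $\mathcal C$ be $\mathcal B$ modulo the operators of finite rank.

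Let $\sigma_i$ be left multiplication by $z_i$. Let $\tau_i$ delete an initial $z_i$ from a word and kill all words that do not begin with $z_i$. These operators lie in $\mathcal B$. They satisfy $\tau_i\sigma_j=\delta_{ij}$, and $1-\sum_i\sigma_i\tau_i$ has rank one. Thus $\mathcal C\cong\mathcal C^{m+1}$. Hence $\mathcal C^\ell\cong\mathcal C^r$, which gives a homomorphism $S_K\to\mathcal C$.

If $S_K^a\cong S_K^b$, there is therefore a map $T:V^a\to V^b$, with entries in $\mathcal B$, that is invertible modulo finite rank. Its index
$$\operatorname{ind}T=\dim\ker T-\dim\operatorname{coker}T$$
is finite and is unchanged by finite-rank perturbations.

Now $V=K\oplus Vz_0\oplus\dots\oplus Vz_m$, and each map $v\mapsto T(vz_i)-T(v)z_i$ has finite rank. So $T$ is a finite-rank perturbation of the direct sum of the zero map $K^a\to K^b$ and $m+1$ copies of $T$. Therefore
$$\operatorname{ind}T=a-b+(m+1)\operatorname{ind}T,$$
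that is, $b-a=m\operatorname{ind}T$.

### 5.3. If $S_K^a\cong S_K^b$ and $a<b$, then $a\ge\ell$

Filter $S_K$ by word length. Its associated graded algebra is
$$\Gamma=K\langle x_{ij},y_{ji}\rangle/(\text{entries of }xy\text{ and }yx).$$
Indeed, the irreducible words span $\Gamma$, and by 5.1 they map to a basis of the associated graded algebra.

**Claim.** *Suppose $\sum_{t=1}^s u_tv_t=0$ in $\Gamma$, where $1\le s<\ell$, all $u_t,v_t$ are nonzero and homogeneous, and $\deg u_t+\deg v_t$ is independent of $t$. Then some $u_t$ lies in the right ideal generated by the others.*

*Proof.* Let $d=\max_t\deg u_t$, and let $d+e$ be the common total degree. Let $J$ be the degree-$d$ part of the right ideal generated by the $u_t$ of degree less than $d$. For those $t$ we have $u_tv_t\in J\Gamma_e$. So the kernel of multiplication $\Gamma_d\otimes_K\Gamma_e\to\Gamma_{d+e}$ contains a tensor
$$\rho\equiv\sum_{\deg u_t=d}u_t\otimes v_t\pmod{J\otimes_K\Gamma_e}.$$
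It suffices to show that $\rho\in J\otimes_K\Gamma_e$, since then the $u_t$ of degree $d$ are linearly dependent modulo $J$.

If $d=0$ or $e=0$, the kernel is zero. Otherwise it is spanned by the relations that straddle the tensor sign:
$$\sum_k wx_{ik}\otimes y_{ki'}w',\qquad \sum_h wy_{jh}\otimes x_{hj'}w', \tag{4}$$
where $w,w'$ are words of lengths $d-1$ and $e-1$.

Let $B=\mathrm{Mat}_r(K)\times\mathrm{Mat}_\ell(K)$. An element $c=(\mu,\nu)\in B$ acts on nonempty words in two ways:

- on the right, by applying $x\mapsto x\mu$, $y\mapsto y\nu$ to the last letter only;
- on the left, by applying $y\mapsto\mu y$, $x\mapsto\nu x$ to the first letter only.

Both actions preserve the ideal of relations, so they pass to each component of $\Gamma$ of positive degree. The subspace $J$ is a right $B$-submodule of $\Gamma_d$, because $(uv)c=u(vc)$ when $\deg v>0$.

On each tensor in (4), the right action of $c$ on the first factor agrees with its left action on the second. The same is then true of $\rho$. It follows that
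$$W=\{(1\otimes\xi)\rho:\xi\in\operatorname{Hom}_K(\Gamma_e,K)\}$$
is a right $B$-submodule of $\Gamma_d$. The $B$-module $(W+J)/J$ lies in the span of the images of the $u_t$ of degree $d$, so its dimension is at most $s<\ell$. Every nonzero $B$-module has dimension at least $\ell$. Hence $W\subseteq J$, which means $\rho\in J\otimes_K\Gamma_e$. ∎

Suppose now that $PQ=I_b$ over $S_K$, where $P$ is $b\times a$, $Q$ is $a\times b$, and $a<\min(b,\ell)$. Choose such a factorization with $a$ least. Since $S_K\ne0$, we have $a\ge1$. For this $a$ and $b$, choose it with $\sum_t\deg P_{1t}$ least, where $\deg0=-1$.

The nonzero entries of the first row of $P$ are right linearly independent over $S_K$. Otherwise, apply the Claim to the leading forms of the terms of greatest total degree in a dependence relation. This shows that subtracting from one column of $P$ suitable right multiples of the others lowers the degree of its first entry. The inverse row operations on $Q$ preserve $PQ=I_b$, contradicting minimality.

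The first row of $P$ is nonzero, so after a permutation we may assume $P_{11}\ne0$. For $j>1$, the equation $\sum_tP_{1t}Q_{tj}=0$ then forces $Q_{1j}=0$. Deleting the first row and first column from both $P$ and $Q$ gives a factorization of $I_{b-1}$ with inner size $a-1$. This contradicts the choice of $a$.

This proves Theorem C and completes the proof of Theorem A. ∎
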